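\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\cR{{\mathcal R}}
\newcommand\awr{\operatorname{\mbox{$\alpha$}-wr}}
\newcommand\spn{\operatorname{span}}

\title{A short proof of the differential equations for discrete
Laguerre-Sobolev orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dur\'an and de la Iglesia proved that discrete Laguerre-Sobolev orthogonal
polynomials, with an integer parameter and an arbitrary matrix of masses at
zero, are eigenfunctions of differential operators whose orders are given by
a weighted rank of that matrix. We give a short, self-contained proof of this
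theorem. The operators come from a telescoping sum of the partial Fourier sums
of a Laguerre polynomial. The weighted rank comes from the pivots of the matrix
of masses augmented by the identity.
\end{abstract}

\section{Introduction and results}

H.~L.~Krall \cite{Kr} found that adding a mass at the origin to the weight
$e^{-x}$ produces orthogonal polynomials which are eigenfunctions of a
differential operator of order four. For the weight $x^\beta e^{-x}$, with
$\beta$ a nonnegative integer, J.~Koekoek and R.~Koekoek \cite{KK} obtained an
operator of order $2\beta+4$. Together with Bavinck \cite{KKB}, they obtained
the order $4\beta+10$ when a second mass acts on the first derivatives.
Gr\"unbaum, Haine and Horozov \cite{GHH} allowed derivatives of the Dirac
delta, and Iliev \cite{I} sharpened their result and also treated symmetric
$2\times2$ matrices of masses. (For the recent classification of the families
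which satisfy a three-term recurrence, see \cite{CS}.)

An arbitrary matrix of masses was handled by Dur\'an and de la Iglesia
\cite{DI}. This paper gives a simpler proof of their two theorems, which we now
state.

For $\beta\neq-1,-2,\ldots$, let $\mu_\beta$ be the Laguerre weight, with
moments $\int x^k\mu_\beta(x)dx=\Gamma(\beta+k+1)$. If $\beta>-1$, it is
$x^\beta e^{-x}$ on $(0,\infty)$. Fix $m\ge1$, a real matrix
$M=(M_{i,j})_{i,j=0}^{m-1}$ and a real number $\alpha\neq m-1,m-2,\ldots$, and
put
\begin{equation}\label{form}
\langle p,q\rangle=\int p(x)q(x)\mu_{\alpha-m}(x)dx
+\sum_{i,j=0}^{m-1}p^{(i)}(0)M_{i,j}q^{(j)}(0).
\end{equation}
A sequence $(p_n)_n$ with $\deg p_n=n$ and $\langle p_n,p_n\rangle\ne0$ is
\emph{left orthogonal} if $\langle p_n,x^i\rangle=0$ for $i<n$, and
\emph{right orthogonal} if $\langle x^i,p_n\rangle=0$ for $i<n$. The two
notions agree when $M$ is symmetric.

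With $(x)_i=x(x+1)\cdots(x+i-1)$, define for $l=1,\ldots,m$
\begin{equation}\label{R}
\begin{split}
\cR_l(x)={}&\frac{\Gamma(\alpha-m+l)}{(m-l)!}(x+1)_{m-l}\\
&+(l-1)!\frac{\Gamma(\alpha+1+x)}{\Gamma(1+x)}
\sum_{i=0}^{m-1}\frac{(-1)^iM_{l-1,i}}{\Gamma(\alpha+i+1)}(x-i+1)_i .
\end{split}
\end{equation}
Let $\cR(x)$ be the column vector with entries $\cR_1(x),\ldots,\cR_m(x)$, and
let $L_n^\alpha$ be the Laguerre polynomials, with $L_n^\alpha=0$ for $n<0$.
Consider the determinants, of sizes $m$ and $m+1$,
\begin{align}
\Omega(x)&=\det\big(\cR(x-1),\ldots,\cR(x-m)\big),\label{Om}\\
q_n(x)&=\begin{vmatrix}
L_n^\alpha(x)&L_{n-1}^\alpha(x)&\cdots&L_{n-m}^\alpha(x)\\
\cR(n)&\cR(n-1)&\cdots&\cR(n-m)
\end{vmatrix},\qquad n\ge0.\label{q}
\end{align}

\begin{theorem}[{\cite[Theorem 1.1]{DI}}]\label{th1}
The following are equivalent.
\begin{enumerate}
\item The form \eqref{form} has a left orthogonal sequence.
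\item The form \eqref{form} has a right orthogonal sequence.
\item $\Omega(n)\ne0$ for every integer $n\ge0$.
\end{enumerate}
In that case the polynomials \eqref{q} are right orthogonal. Replacing $M$ by
$M^T$ in \eqref{R} leaves the numbers $\Omega(n)$ unchanged and turns
\eqref{q} into a left orthogonal sequence for \eqref{form}.
\end{theorem}

In \cite{DI} the polynomials \eqref{q} are themselves called left orthogonal.
For nonsymmetric $M$ the transposition above is needed (see the example at the
end of the paper). We prove the main theorem for both sequences. It involves
the following integer.

\begin{definition}[{\cite[Definition 1.2]{DI}}]\label{wr}
Let $c_1,\ldots,c_m$ be the columns of $M$. Form the matrix $\tilde M$ by
keeping only the columns $c_i$ with $c_i\notin\spn(c_{i+1},\ldots,c_m)$, and
let $f_1,\ldots,f_m$ be its rows. (The span of the empty set is $\{0\}$, and
all $f_j$ are zero if $M=0$.) For $1\le j\le m$, put $n_j=\alpha+m-j$ if
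$c_{m-j+1}$ is kept, and $n_j=0$ otherwise. For $1\le j<m$, put $m_j=m-j$ if
$f_j\in\spn(f_{j+1},\ldots,f_m)$, and $m_j=0$ otherwise. The
\emph{$\alpha$-weighted rank} of $M$ is
$$
\awr(M)=\sum_{j=1}^m n_j+\sum_{j=1}^{m-1}m_j-\binom m2 .
$$
\end{definition}

If $\alpha\ge m$ is an integer, then
$\Gamma(\alpha+1+x)/\Gamma(1+x)=(x+1)_\alpha$, so that the $\cR_l$ and
$\Omega$ are polynomials.

\begin{theorem}[{\cite[Theorem 1.3]{DI}}]\label{th2}
Let $\alpha\ge m$ be an integer, and suppose that the conditions of Theorem
\ref{th1} hold. Given a polynomial $S\ne0$, let $P_S$ be a polynomial (unique
up to an additive constant) with
\begin{equation}\label{P}
P_S(x)-P_S(x-1)=S(x)\Omega(x).
\end{equation}
Then there is a differential operator $D_S$ with polynomial coefficients,
given explicitly by \eqref{DS}, such that
$$
D_S(q_n)=P_S(n)q_n,\qquad n\ge0.
$$
Its order is exactly $2(\deg S+\awr(M)+1)$. In particular, $S=1$ gives an
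operator of order $2(\awr(M)+1)$. The left orthogonal polynomials are also
eigenfunctions of such an operator, with the same eigenvalues and the same
order.
\end{theorem}

In \cite{DI}, the operator $D_S$ is taken from the theory of
$\mathcal D$-operators \cite[Theorem 3.2]{DI0}. Its order is found from degree
estimates for alternating sums of Casorati determinants, also imported from
\cite{DI0}, and from invariance properties of $D_S$. The equality
$\deg\Omega=\awr(M)$ is then obtained from a QL factorization and a three-step
construction of an adapted orthonormal basis. The closest alternative we know
is due to Iliev \cite[Theorem 4.1 and Remark 3.1]{I}. He constructs the
operators for determinants such as \eqref{q} by proving a discrete version of
Reach's Wronskian identity and then rearranging the sums which appear in it.
He does not treat the orthogonality for general $M$, or the weighted rank.

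Our proof needs neither $\mathcal D$-operators nor Reach's identity, and it
rests on two observations. The first is that if the index in the first column
of \eqref{q} is allowed to vary on its own, the computation which proves the
orthogonality also gives every partial sum of the expansion of $L_n^\alpha$ in
the basis $(q_k)_k$. The $t$-th partial sum has denominator $\Omega(t)$, which
explains \eqref{P}, and one telescoping sum produces $D_S$. The second is that
Definition \ref{wr} lists the pivots of a single $m\times2m$ matrix, so that
$\deg\Omega$ follows from Gaussian elimination.

Some ingredients are borrowed. The order of $D_S$ is read off from an
intertwining relation; this idea is Iliev's \cite[Remark 4.6]{I}, and we only
use a different intertwiner. Boundary terms are removed in \cite{I}, as they
are here, because they are determinants with two equal rows or columns. The use
of negative indices to handle the degrees $n<m$ has a precedent in
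\cite[Section 4]{DI0}. Prescribing the eigenvalues first, and proving
afterwards that the operator has finite order, is in the spirit of \cite{KK}
and \cite{Ba}. No result of these papers is used in the proofs: we quote only
the classical facts in Section \ref{sL}.

\section{Preliminaries. Orthogonality relations}

\subsection{Laguerre polynomials}\label{sL}
Write $\partial=d/dx$ and $D_\beta=-x\partial^2-(\beta+1-x)\partial$. The
polynomials
\begin{equation}\label{L}
L_n^\beta(x)=\sum_{i=0}^n\binom{n+\beta}{n-i}\frac{(-x)^i}{i!}
\end{equation}
are orthogonal with respect to $\mu_\beta$ and satisfy
(see \cite[\S10.12]{EMO})
\begin{equation}\label{L1}
D_\beta L_n^\beta=nL_n^\beta,\qquad
\partial L_n^\beta=-L_{n-1}^{\beta+1},\qquad
L_n^\gamma=\sum_{j=0}^n\frac{(\gamma-\beta)_j}{j!}L_{n-j}^\beta .
\end{equation}
The last two formulas, with $\gamma=\beta+1$, give
\begin{equation}\label{L2}
\partial L_n^\beta=-\sum_{k=0}^{n-1}L_k^\beta,\qquad
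(1-\partial)L_n^\beta=L_n^{\beta+1}.
\end{equation}
Integrating the last formula of \eqref{L1} against $\mu_\beta$, with
$\gamma=\alpha$ and $\beta=\alpha-m+l-1$, we get
\begin{equation}\label{L3}
\int x^{l-1}L_k^\alpha(x)\mu_{\alpha-m}(x)dx
=\Gamma(\alpha-m+l)\frac{(m-l+1)_k}{k!},\qquad l\ge1,\ k\ge0.
\end{equation}

\subsection{Gram determinants}
Put $G_0=1$ and $G_n=\det(\langle x^i,x^j\rangle)_{i,j=0}^{n-1}$. Let
$p=ax^n+\cdots$ have degree at most $n$ and satisfy $\langle x^i,p\rangle=0$
for $i<n$. Replacing the last column of $G_{n+1}$ by
$(\langle x^i,p\rangle)_{i=0}^n$ shows that
\begin{equation}\label{G}
aG_{n+1}=\langle x^n,p\rangle G_n .
\end{equation}
Also $\langle p,p\rangle=a\langle x^n,p\rangle$. By induction, if a right
orthogonal sequence exists, then $G_n\neq0$ for all $n$.

\subsection{A determinant with two indices}
For integers $0\le t\le n$, let
\begin{equation}\label{qnt}
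q_{n,t}(x)=\begin{vmatrix}
L_n^\alpha(x)&L_{t-1}^\alpha(x)&\cdots&L_{t-m}^\alpha(x)\\
\cR(n)&\cR(t-1)&\cdots&\cR(t-m)
\end{vmatrix},
\end{equation}
so that $q_{n,n}=q_n$.

\begin{lemma}\label{orth}
The number $\Omega(0)$ is nonzero and independent of $M$. Moreover,
\begin{align}
\langle x^i,q_{n,t}\rangle&=0,&&0\le i<t\le n,\label{o1}\\
\langle x^n,q_n\rangle&=(-1)^n\Gamma(\alpha-m+n+1)\Omega(n+1),&&n\ge0.\label{o2}
\end{align}
\end{lemma}

\begin{proof}
At the integers $k$ with $-m\le k<0$, the second summand of \eqref{R}
vanishes. Hence $\cR_l(k)$ is independent of $M$ there, and
\begin{equation}\label{neg}
\cR_l(k)=\begin{cases}0,&l-m\le k<0,\\
(-1)^{m-l}\Gamma(\alpha-m+l),&k=l-m-1.\end{cases}
\end{equation}
So the matrix defining $\Omega(0)$ has zeros above its antidiagonal and no
zeros on it. This proves the first assertion.

Now set $\cR_l=0$ for $l>m$. We claim that for every $l\ge1$
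\begin{equation}\label{mom}
\langle x^{l-1},L_k^\alpha\rangle-\cR_l(k)=\begin{cases}0,&k\ge l-m,\\
(-1)^k\Gamma(\alpha-m+l),&k=l-m-1.\end{cases}
\end{equation}
For $l>m$ the masses do not contribute, and this is \eqref{L3}. For $l\le m$
and $k<0$ it is \eqref{neg}. For $l\le m$ and $k\ge0$, the two summands of
\eqref{form} are the two summands of \eqref{R}, by \eqref{L3} and \eqref{L}
respectively.

To compute $\langle x^{l-1},q_{n,t}\rangle$, replace each $L_k^\alpha$ in the
first row of \eqref{qnt} by $\langle x^{l-1},L_k^\alpha\rangle$. We may then
subtract $\cR_l(k)$ from each of these entries, since the subtracted row is
either zero or another row of the determinant. If $l\le t$, the first row
becomes zero by \eqref{mom}, which proves \eqref{o1}. If $t=n$ and $l=n+1$,
only its last entry $(-1)^{n-m}\Gamma(\alpha-m+n+1)$ remains. The cofactor of
that entry is $(-1)^m\Omega(n+1)$, which proves \eqref{o2}.
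\end{proof}

\section{The operators $D_S$}

Throughout this section $\alpha\ge m$ is an integer and the sequence \eqref{q}
is right orthogonal. It is then a basis of the space of polynomials, so we may
\emph{define} a linear map $D_S$ by $D_S(q_n)=P_S(n)q_n$. We have to show that
$D_S$ is a differential operator, and to find its order.

Let $\Omega_j(x,y)$ be the determinant \eqref{Om} with its $j$-th column
$\cR(x-j)$ replaced by $\cR(y)$. It is a polynomial in $x$ and $y$, and hence
so is
\begin{equation}\label{K}
K(x,y)=\sum_{j=1}^mS(x+j)\Omega_j(x+j,y)=\sum_{r,s}\kappa_{r,s}x^ry^s .
\end{equation}

\begin{lemma}\label{op}
The map $D_S$ is the differential operator
\begin{equation}\label{DS}
D_S=P_S(D_\alpha)+\sum_{r,s}\kappa_{r,s}\,D_\alpha^r\,\partial\,D_\alpha^s .
\end{equation}
\end{lemma}

\begin{proof}
Fix $n\ge0$ and write $L_n^\alpha=\sum_{k=0}^na_kq_k$. The partial sums of this
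expansion are given by
\begin{equation}\label{part}
\Omega(t)\sum_{k=0}^{t-1}a_kq_k=\sum_{j=1}^m\Omega_j(t,n)L_{t-j}^\alpha,
\qquad 1\le t\le n.
\end{equation}
Indeed, expansion of \eqref{qnt} along its first row gives
$q_{n,t}=\Omega(t)L_n^\alpha-\sum_j\Omega_j(t,n)L_{t-j}^\alpha$. So the
difference of the two sides of \eqref{part} equals
$q_{n,t}-\Omega(t)\sum_{k=t}^na_kq_k$. By \eqref{o1}, it is annihilated by
$\langle x^i,\cdot\,\rangle$ for all $i<t$. Since it has degree less than $t$
and $G_t\ne0$, it is zero.

Multiply \eqref{part} by $S(t)$ and sum over $t=1,\ldots,n$. By \eqref{P}, the
left side telescopes to
$$
\sum_{k=0}^n\big(P_S(n)-P_S(k)\big)a_kq_k=P_S(n)L_n^\alpha-D_S(L_n^\alpha).
$$
On the right side, the coefficient of $L_k^\alpha$, $0\le k<n$, is the sum of
$S(k+j)\Omega_j(k+j,n)$ over those $j\in\{1,\ldots,m\}$ with $k+j\le n$. This
last restriction can be dropped: if $k+j>n$, then the columns $j$ and $k+j-n$
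of $\Omega_j(k+j,n)$ are both equal to $\cR(n)$. The coefficient is therefore
$K(k,n)$, and
$$
D_S(L_n^\alpha)=P_S(n)L_n^\alpha-\sum_{k=0}^{n-1}K(k,n)L_k^\alpha .
$$
By \eqref{L1} and \eqref{L2},
$D_\alpha^r\partial D_\alpha^sL_n^\alpha=-\sum_{k=0}^{n-1}k^rn^sL_k^\alpha$.
Hence the two sides of \eqref{DS} agree on every $L_n^\alpha$.
\end{proof}

Expanding each $\Omega_j$ along its $j$-th column shows that \eqref{DS} is the
operator constructed in \cite{DI}. For its order we follow
\cite[Remark 4.6]{I}.

\begin{lemma}\label{ord}
The order of $D_S$ is $2\deg P_S$.
\end{lemma}

\begin{proof}
By \eqref{q}, $q_n=\sum_{j=0}^mb_j(n)L_{n-j}^\alpha$ for certain polynomials
$b_j$. By \eqref{L1} and \eqref{L2},
$L_{n-j}^\alpha=(-\partial)^j(1-\partial)^{m-j}L_n^{\alpha-m}$. Hence
$$
q_n=W(L_n^{\alpha-m}),\qquad\text{where}\quad
W=\sum_{j=0}^m(-\partial)^j(1-\partial)^{m-j}\,b_j(D_{\alpha-m}).
$$
In particular $W\neq0$. The differential operators $D_SW$ and
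$WP_S(D_{\alpha-m})$ both send $L_n^{\alpha-m}$ to $P_S(n)q_n$. They thus agree
on all polynomials, and so they are equal. Orders add under composition, so
$D_S$ has the same order as $P_S(D_{\alpha-m})$, namely $2\deg P_S$.
\end{proof}

\section{Discrete Laguerre-Sobolev polynomials and the weighted rank}

We can now prove the two theorems.

\begin{proof}[Proof of Theorem \ref{th1}]
The coefficient of $x^n$ in $q_n$ is $(-1)^n\Omega(n)/n!$. So Lemma \ref{orth}
and \eqref{G} give
\begin{equation}\label{rec}
\Omega(n)G_{n+1}=n!\,\Gamma(\alpha-m+n+1)\,\Omega(n+1)G_n,\qquad n\ge0.
\end{equation}
We saw that (2) implies $G_n\neq0$ for all $n$. This in turn implies (3), by
\eqref{rec} and $\Omega(0)\ne0$. If (3) holds, then $q_n$ has degree $n$, and
$(q_n)_n$ is right orthogonal by Lemma \ref{orth}. Hence (2) and (3) are both
equivalent to the nonvanishing of all the $G_n$.

Transposing $M$ exchanges the two arguments of \eqref{form}, and so exchanges
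left and right orthogonality. It changes neither $G_n$ nor $\Omega(0)$. Thus
(1) is equivalent to (2), and when they hold, \eqref{rec} shows that no
$\Omega(n)$ is changed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
By Theorem \ref{th1}, Lemmas \ref{op} and \ref{ord} apply. The operator
\eqref{DS} therefore satisfies $D_S(q_n)=P_S(n)q_n$ and has order
$2\deg P_S=2(\deg S+\deg\Omega+1)$. Lemma \ref{deg} below identifies
$\deg\Omega$. For the left orthogonal polynomials, apply Lemmas \ref{op} and
\ref{ord} to $M^T$. By Theorem \ref{th1}, the polynomial $\Omega$, and hence
$P_S$, stays the same.
\end{proof}

\begin{lemma}\label{deg}
If $\alpha\ge m$ is an integer, then $\deg\Omega=\awr(M)$.
\end{lemma}

\begin{proof}
Formula \eqref{R} has the form
$$
\frac{\cR_l}{(l-1)!}=\sum_{i=1}^mM_{l-1,i-1}v_i+u_l,\qquad
\deg v_i=\alpha+i-1,\quad\deg u_l=m-l,
$$
where the $v_i$ do not depend on $l$. Since $\alpha\ge m$, the degrees of
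$v_m,\ldots,v_1,u_1,\ldots,u_m$ are strictly decreasing. The coordinates of the
polynomials $\cR_l/(l-1)!$ in this list are the rows of the $m\times 2m$ matrix
$$
A=(c_m,\ldots,c_1,e_1,\ldots,e_m),
$$
where $e_1,\ldots,e_m$ are the columns of the identity. This matrix has rank
$m$. Bring it to row echelon form and rescale the rows. This multiplies
$\Omega$ by a nonzero constant, and replaces the $\cR_l$ by monic polynomials
$F_1,\ldots,F_m$. Their degrees $d_1>\cdots>d_m$ are the degrees attached to
the pivot columns of $A$, that is, to the columns which are not in the span of
the preceding ones.

The column $c_{m-j+1}$ carries the degree $\alpha+m-j$, and it is a pivot
exactly when it is kept in $\tilde M$. So it contributes $n_j$ to $\sum d_i$.
The column $e_j$ carries the degree $m-j$. It is a pivot exactly when some row
vector $w$ annihilates the preceding columns but not $e_j$, that is,
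$$
wM=0,\qquad w_1=\cdots=w_{j-1}=0,\qquad w_j\ne0 .
$$
As $M$ and $\tilde M$ have the same column space, $wM=0$ means
$\sum_iw_if_i=0$. Such a $w$ therefore exists exactly when
$f_j\in\spn(f_{j+1},\ldots,f_m)$. So $e_j$ contributes $m_j$ for $j<m$, while
$e_m$ contributes $0$ in any case. Altogether,
$$
\sum_{i=1}^md_i-\binom m2=\awr(M).
$$

Finally, let $\nabla F(x)=F(x)-F(x-1)$. Column operations give
$\det(F_i(x-j))=\pm\det(\nabla^{j-1}F_i(x-1))$, and as $x\to\infty$
$$
\nabla^{j-1}F_i(x-1)
=x^{d_i-j+1}\big(d_i(d_i-1)\cdots(d_i-j+2)+O(1/x)\big).
$$
Take the factor $x^{d_i}$ out of row $i$, and $x^{1-j}$ out of column $j$. The
remaining determinant tends to the Vandermonde determinant
$\prod_{i<k}(d_k-d_i)\neq0$. Hence $\deg\Omega=\sum_id_i-\binom m2$.
\end{proof}

We close with some particular cases.
\begin{enumerate}
\item If $m=1$, then $K(x,y)=S(x+1)\cR_1(y)$, and \eqref{DS} reads
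$$
D_S=P_S(D_\alpha)+S(D_\alpha+1)\,\partial\,\cR_1(D_\alpha).
$$

\item If $M$ is invertible, the pivots of $A$ are $c_m,\ldots,c_1$, so
$\awr(M)=m\alpha$. Taking $S=1$ and $\beta=\alpha-m$, we get the order
$2\beta+4$ of \cite{KK} for $m=1$, and the order $4\beta+10$ of \cite{KKB} for
$m=2$.

\item In the final example of \cite{DI}, $\alpha=m=3$, $c_1=c_2=e_1+e_2$ and
$c_3=e_3$. The pivots of $A$ are $c_3,c_2,e_1$, with degrees $5,4,2$. Thus
$\awr(M)=11-3=8$, and $S=1$ gives the order $18$ found there.

\item To see that the side matters in Theorem \ref{th1}, take $\alpha=m=2$ and
$$
\langle p,q\rangle=\int_0^\infty p(x)q(x)e^{-x}dx-p(0)q'(0).
$$
Then $\cR_1(x)=x+1+x(x+1)(x+2)/6$, $\cR_2=1$ and $\Omega(n)=1+\binom n2\neq0$.
Formula \eqref{q} gives $q_1=-x$, for which $\langle 1,q_1\rangle=0$ but
$\langle q_1,1\rangle=-1$.
\end{enumerate}

\end{document}
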